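\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\HH}{\mathcal H}
\newcommand{\AH}{\mathcal{AH}}
\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\pe}{\preccurlyeq}
\newcommand{\dn}{{\downarrow}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Reconstructing a group from its hyperbolic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abbott, Balasubramanya and Osin associated to every group $G$ the poset $\HH(G)$ of its cobounded actions on hyperbolic spaces and the subposet $\AH(G)$ of acylindrical ones. They showed that these posets detect acylindrical hyperbolicity. We show that they detect the group itself: the pair $(\HH(G),\AH(G))$ determines an acylindrically hyperbolic group $G$ modulo its finite radical $K(G)$. Furthermore, for an arbitrary group $G'$, the poset $\HH(G)$ is isomorphic to an initial segment of $\HH(G')$ if and only if $G'$ surjects onto $G/K(G)$. The groups may have torsion and need not be finitely generated, or even countable.
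\end{abstract}

\tableofcontents

\section{Introduction}

A group may act on many hyperbolic spaces, and a typical action sees only a part of the group. Suppose that we forget the spaces and the actions, and record only which actions see more than which others. How much of the group is left? The following notions from \cite{ABO} make this question precise.

\begin{defn}
For generating sets $X,Y$ of a group $G$, write $X\preceq Y$ if the elements of $Y$ have bounded word length with respect to $X$. Let $[X]$ be the class of $X$ under the associated equivalence relation, and let $\pe$ be the induced order on classes. The class $[X]$ is a \emph{hyperbolic structure} if the Cayley graph $\Gamma(G,X)$ is hyperbolic. Hyperbolic structures form a poset $\HH(G)$, and those for which the action on $\Gamma(G,X)$ is acylindrical form a subposet $\AH(G)$.
\end{defn}

These posets do not change when $G$ is divided by a finite normal subgroup. Our aim is to prove that, for acylindrically hyperbolic groups, nothing else is lost. The results are stated in the next section, and the questions they leave open are listed in Section~\ref{sec:open}.

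\section{Main results}

\paragraph{2.1. Complete invariants.}
By \cite[Theorem 2.6]{ABO}, the poset $\AH(G)$ sorts all groups into three classes. It has one element, two elements, or at least $2^{\aleph_0}$ elements, and the last case occurs exactly when $G$ is acylindrically hyperbolic. Within the third class the posets look much alike. For instance, $\HH(G)$ and $\HH(G')$ embed in each other whenever $G$ and $G'$ are finitely generated and acylindrically hyperbolic \cite[Corollary 2.8]{ABO}. Osin and Oyakawa \cite{OO} later showed that the classification of general type structures has the same Borel complexity for all countable acylindrically hyperbolic groups. Explicit descriptions of $\HH(G)$, such as those in \cite{AR,Bal,Cap}, concern groups of a very different kind.

We determine exactly when two groups of the third class have the same pair of posets. Recall that an acylindrically hyperbolic group $G$ has a largest finite normal subgroup $K(G)$ \cite[Theorem 2.24]{DGO}.

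\begin{thm}\label{main1}
Let $G$ and $G'$ be acylindrically hyperbolic groups.
\begin{enumerate}
\item[(a)] There is an isomorphism $\HH(G)\to\HH(G')$ taking $\AH(G)$ to $\AH(G')$ if and only if $G/K(G)\cong G'/K(G')$.
\item[(b)] If $\HH(G)\cong\HH(G')$, then each of $G/K(G)$ and $G'/K(G')$ is a quotient of the other. In particular, they are isomorphic if one of them is Hopfian.
\end{enumerate}
\end{thm}

The group $G/K(G)$ is Hopfian if $G$ is hyperbolic \cite{WR}, or finitely generated and residually finite. Thus $\HH(G)$ alone determines $G/K(G)$, among acylindrically hyperbolic groups, when $G$ is a hyperbolic group, a mapping class group, a right-angled Artin group or $Out(F_n)$. As a special case, $\HH(F_2)\not\cong\HH(F_3)$, which answers \cite[Problem 8.7(a)]{ABO}. We do not know whether the Hopf property can be omitted in (b).

\paragraph{2.2. Initial segments and quotients.}
A subset of a poset is an \emph{initial segment} if it is closed downwards. Embeddings of $\HH(G)$ are plentiful, but embeddings onto initial segments exist only for the obvious reason.

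\begin{thm}\label{main2}
Let $G$ be an acylindrically hyperbolic group and let $G'$ be any group. Then $\HH(G)$ is isomorphic to an initial segment of $\HH(G')$ if and only if $G/K(G)$ is a quotient of $G'$.
\end{thm}

In other words, for every group $G'$ the poset $\HH(G')$ determines the set of acylindrically hyperbolic quotients of $G'$ with trivial finite radical. Both theorems follow from a local statement. We write $\dn A=\{B\in\HH(G)\mid B\pe A\}$.

\begin{thm}\label{main3}
Let $G$ be acylindrically hyperbolic. Every non-trivial element of $\AH(G)$ dominates a non-trivial $A\in\AH(G)$ with the following property. If $A'$ is a hyperbolic structure on a group $G'$ and $\dn A\cong\dn A'$, then $A'$ is of general type and
$$G'/N\cong G/K(G),$$
where $N$ is the kernel of the action of $G'$ on the boundary of $A'$.
\end{thm}

\paragraph{2.3. The method.}
We take two sufficiently generic rays $\xi,\eta$ in a Cayley graph of $G$ and zip them together equivariantly, as in a Stallings fold. This gives a structure $F(\xi,\eta)$ immediately below $A$. Every common lower bound of $F(\xi,a\eta)$ and $F(\eta,b\zeta)$ lies below $F(\xi,ab\zeta)$, so folds encode the multiplication table of $G$. This is the way a group is encoded in its Dowling geometry \cite{Dow}.

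The main task is to show that an abstract order isomorphism takes folds to folds. To do this we single out a larger class of \emph{valley structures}, which can be recognized by the quasi-parabolic structures they dominate. The latter are produced by a conformal change of metric, in the spirit of \cite{BHK}. Their division into two sides above a lineal structure is familiar from \cite{AR,Bal}. We also make repeated use of the counting quasi-characters of \cite{Fuj,BF}.

\paragraph{2.4. Organization of the paper.}
Section~\ref{sec:prelim} sets up the language. In Section~\ref{sec:valley} we show that order isomorphisms preserve valley structures and study the geometry of these structures. Folds are constructed and characterized in Section~\ref{sec:folds}. The three theorems are proved in Section~\ref{sec:rec}.

\section{Preliminaries}\label{sec:prelim}

Generating sets are symmetric and contain $1$. For a class $A=[X]$, we denote by $d_A$ the word metric of a fixed representative. If $[Y]\pe[X]$, we assume that $X\subseteq Y$. Paths are sequences of vertices, and $\delta$ denotes a hyperbolicity constant of the graph at hand. A structure $E$ is \emph{covered} by $A$ if $E\prec A$ and no hyperbolic structure lies strictly between them.

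Every non-trivial hyperbolic structure is lineal, quasi-parabolic, or of general type. A structure is \emph{minimal} if it is minimal among the non-trivial ones. Lineal structures are minimal, while a quasi-parabolic structure dominates a lineal structure and no structure of general type \cite[Theorem 2.2, Corollaries 4.12 and 4.26]{ABO}.

\subsection{Hyperbolic graphs}

We use the following criterion.

\begin{lem}[{\cite[Proposition 3.1]{Bow}}]\label{guess}
Let $\Gamma$ be a connected graph and $h\ge0$. Suppose that any two vertices $x,y$ are joined by a sequence of vertices $L(x,y)$ with steps of length at most $h$. Suppose that $L(x,y)$ has diameter at most $h$ if $d(x,y)\le 1$, and that it always lies in the $h$-neighborhood of $L(x,z)\cup L(z,y)$. Then $\Gamma$ is hyperbolic and the sets $L(x,y)$ are uniformly Hausdorff close to geodesics.
\end{lem}

For every hyperbolic graph there are $\e_0,c_0>0$ such that
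\begin{equation}\label{floyd}
\sum_{u\in p}e^{-\e_0d(u,w)}\ge c_0
\end{equation}
for every path $p$ and every point $w$ on a geodesic joining the ends of $p$. This is the chain inequality used to construct visual metrics (see the proof of \cite[III.H.3.21]{BH}), applied to Gromov products based at $w$.

\subsection{Arcs and laminations}

Most of our statements hold up to bounded errors, and we use ultrapowers to avoid naming these errors. Fix a non-principal ultrafilter on $\N$ and write $S^*$ for the ultrapower of a set $S$. Functions extend to ultrapowers, and a number in $\mathbb R^*$ is either finite or infinite. Points $x,y\in G^*$ are \emph{$A$-close} if $d_A(x,y)$ is finite, and \emph{$A$-far} otherwise. Thus $B\pe A$ if and only if $A$-close points are $B$-close.

By \emph{compactness} we mean two elementary facts. A function on $S$ which is finite on $S^*$ is bounded. An ultraproduct of subsets of $\N$ which contains all infinite integers contains all sufficiently large finite ones.

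Let $A=[X]$ be hyperbolic. An \emph{arc} (or $A$-arc) is an ultraproduct of geodesic segments of $\Gamma(G,X)$. It is \emph{long} if its ends are $A$-far. Except when measuring distances, \emph{we do not distinguish $A$-close points}. Then any $x,y\in G^*$ are joined by a unique arc $[x,y]$ and all triangles are tripods, so finitely many arcs can be handled as in a tree. Translates of arcs are taken under $G^*$. Note that two arcs with a common long subarc are $2\delta$-close along it, apart from finite pieces at its ends.

Let $\mathcal S$ be a family of geodesic segments. Let $A/\mathcal S$ be the class obtained by adding to $X$ all elements $u^{-1}v$ such that $u,v$ lie on a member of $\mathcal S$. By Lemma~\ref{guess}, applied to $A$-geodesics, $A/\mathcal S$ is hyperbolic (compare \cite{KR}). The \emph{lamination} $\la\mathcal S\ra$ is the set of arcs whose ends are $A/\mathcal S$-close. Equivalently, it consists of the finite concatenations of subarcs of translates of members of $\mathcal S^*$. For a quasi-geodesic ray $\rho$, we write $\la\rho\ra$ for the lamination generated by the geodesics with ends on $\rho$.

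We put $\la\mathcal S\ra+\la\mathcal T\ra=\la\mathcal S\cup\mathcal T\ra$. The intersection $\la\mathcal S\ra\cap\la\mathcal T\ra$ is also a lamination: it is generated by the segments which are $2\delta$-close to translates of members of both families. Intersections distribute over sums. A lamination is \emph{trivial} if it has no long arcs, and two laminations are \emph{disjoint} if their intersection is trivial.

\subsection{Pseudocharacters}

Let $Q(A)$ be the vector space of pseudocharacters (homogeneous quasimorphisms) of $G$ which are bounded on $X$. They are Lipschitz for $d_A$. Every non-zero pseudocharacter $q$ defines an orientable lineal structure $L_q$, whose bounded sets are the sets on which $q$ is bounded, and all orientable lineal structures arise in this way \cite[Section 4.3]{ABO}. We have $L_q\pe A$ if and only if $q\in Q(A)$, and $L_q=L_r$ if and only if $q$ and $r$ are proportional.

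Fix $q\in Q(A)\setminus\{0\}$ and call $q(x)$ the \emph{height} of $x$. Heights with finite difference are regarded as equal. We say that $q$ \emph{increases} along an oriented arc if its increment on every long subarc is positive and infinite; the arc is then called \emph{monotone}. We say that $q$ increases along a family $\mathcal S$ if it increases along all members of $\mathcal S^*$. By compactness, this means that it grows at a uniform linear rate. A monotone arc is a quasi-geodesic in every hyperbolic structure between $L_q$ and $A$, so it can be viewed as an arc there as well.

A lamination is \emph{tame} if its arcs are finite concatenations of monotone arcs. By compactness, it is then generated by a family along which $q$ increases. A pseudocharacter \emph{vanishes} on a lamination if it has finite increments on all arcs of that lamination. The next lemma is Fujiwara's counting construction \cite{Fuj}.

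\begin{lem}\label{count}
Suppose that $q$ increases along $\mathcal S$ and that $\la\mathcal T\ra$ is disjoint from $\la\mathcal S\ra$. Then some $r\in Q(A)$ increases along $\mathcal S$ and vanishes on $\la\mathcal T\ra$.
\end{lem}

\begin{proof}
Fix a large $R$, and call a translate of an oriented subsegment of length $R$ of a member of $\mathcal S$ a \emph{word}. The cost of a path is its length minus the maximal number of edge-disjoint words that it traverses. Let $c(x,y)$ be the least cost of a path from $x$ to $y$. Paths of least cost are $(2,4)$-quasi-geodesics, so $c(x,y)=c(x,m)+c(m,y)+O(1)$ for $m\in[x,y]$. Hence $f(x)=c(x,1)-c(1,x)$ is a quasimorphism, and it is bounded on $X$.

For $R$ large, a path of least cost contains no word if it joins two points of a member of $\mathcal T$, or if it runs backwards along a member of $\mathcal S$. Running forwards along a member of $\mathcal S$ for a distance $d$ costs at most $d-\lfloor d/R\rfloor$. So the homogenization of $f$ has the required properties.
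\end{proof}

A lamination is \emph{minimal} if no two of its non-trivial sublaminations are disjoint.

\begin{lem}\label{minimal}
Let $\Sigma$ be a tame lamination.
\begin{enumerate}
\item[(a)] Let $W$ be a vector space of pseudocharacters with $q\notin W$. Suppose that, for each $r\in Q(A)\setminus W$, one of $\pm r$ increases along all $q$-increasing arcs of $\Sigma$. Then $\Sigma$ is minimal.
\item[(b)] If $\Sigma$ is minimal and $\Sigma_0\subseteq\Sigma$ is a non-trivial lamination, then every long arc of $\Sigma$ contains a long arc of $\Sigma_0$.
\item[(c)] If $\Sigma$ is minimal, then every long monotone arc of $\Sigma$ contains long arcs $\mu$ and $\gamma\mu$ for some $\gamma\in G^*$ with $q(\gamma)$ infinite.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Given disjoint non-trivial $\Sigma_1,\Sigma_2\subseteq\Sigma$, use Lemma~\ref{count} to find $r_i$ which increases along the $q$-increasing arcs of $\Sigma_i$ and vanishes on the other lamination. For all small $\e$, the pseudocharacter $r_1-r_2+\e q$ increases on $\Sigma_1$ and decreases on $\Sigma_2$, so it lies in $W$. Hence $q\in W$, a contradiction.

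(b) Otherwise the segments representing the arc generate a non-trivial sublamination of $\Sigma$ disjoint from $\Sigma_0$.

(c) Otherwise, by compactness, the arc is represented by segments $\alpha_n$ for which there is a constant $L$ with the following property: if $\alpha_n$ and $\gamma\alpha_n$ are $10\delta$-close along a length $L$, then $|q(\gamma)|\le L$. Hence all translates of a given segment of length $2L+100\delta$ which are $2\delta$-close to $\alpha_n$ lie near a single subsegment of $\alpha_n$ of bounded length. We can therefore choose inductively subsegments $\mu_k\subseteq\alpha_{n_k}$ of length $k$ whose overlaps with translates of $\mu_1,\dots,\mu_{k-1}$ are uniformly bounded. The $\mu_k$ with even and with odd indices generate disjoint sublaminations.
\end{proof}

\section{Valley structures}\label{sec:valley}

In this section and the next, $A=[X]$ is a structure of general type on an arbitrary group $G$, and $q\in Q(A)\setminus\{0\}$. Geodesics and arcs are taken in $A$ unless stated otherwise.

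\subsection{Recognizing valley structures}

For a path $p$ and $\e>0$, put $|p|_\e=\sum_{u\in p}e^{\e q(u)}$. Since triangles are thin,
\begin{equation}\label{qtri}
|[x,z]|_\e\le C_\e\big(|[x,y]|_\e+|[y,z]|_\e\big).
\end{equation}
Multiplying \eqref{floyd} by $e^{\e q(w)}$ and summing over $w\in[x,y]$, we see that for all small $\e$
\begin{equation}\label{GH}
|[x,y]|_\e\le C|p|_\e\quad\text{for every path $p$ from $x$ to $y$.}
\end{equation}
The same holds in every hyperbolic structure dominating $L_q$.

\begin{defn}
A class of generating sets $E=[Y]\pe A$ \emph{has $q$-valleys} if $q$ is bounded on $Y$ and $\sup_{y\in Y}|[1,y]|_\e<\infty$ for every $\e>0$. If $E$ is also hyperbolic, it is a \emph{$q$-valley structure}.
\end{defn}

By \eqref{qtri}, this property does not depend on the representative $Y$, and it passes to all classes between $E$ and $A$.

\begin{prop}\label{transfer}
Suppose that $\dim Q(A)\ge2$, that $A'$ is a hyperbolic structure on a group $G'$, and that $\Phi\colon\dn A\to\dn A'$ is an isomorphism. Then $A'$ is of general type. There is a bijection $q\mapsto q'$ between the non-zero elements of $Q(A)$ and of $Q(A')$, both taken up to positive scalars, such that $(-q)'=-q'$ and $\Phi(L_q)=L_{q'}$. Moreover, $E$ is a $q$-valley structure if and only if $\Phi(E)$ is a $q'$-valley structure.
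\end{prop}

\begin{proof}
{\bf Step 1.} \emph{A structure $P$ is quasi-parabolic if and only if it is not minimal and dominates exactly one minimal structure.}

Let $P$ be quasi-parabolic. Choose a loxodromic element $t$ such that $t^{+\infty}$ is the point fixed by $G$. The rays $(xt^n)_{n\ge0}$ are uniform quasi-geodesics with a common limit. So every $P$-geodesic from $1$ to $x$ is uniformly close to a path
\begin{equation}\label{updown}
1,t,\dots,t^a,\;xt^b,\dots,xt,x
\end{equation}
with $d_P(t^a,xt^b)$ uniformly bounded. It follows that $r\in Q(P)$ is determined by $r(t)$. It also follows that, in every lineal structure below $P$, the element $t$ is loxodromic and $t^{+\infty}$ is fixed by $G$. Hence $P$ dominates exactly one minimal structure, and this structure is orientable lineal.

Conversely, let $P$ be of general type. If there are independent loxodromic elements which are inequivalent in the sense of \cite{BF}, then $\dim Q(P)=\infty$ by \cite[Theorem 1]{BF} and its proof, so $P$ dominates infinitely many lineal structures. Otherwise, let $B\pe P$ be non-trivial and let $k$ be loxodromic in $B$. Every $P$-geodesic $[1,x]$ is uniformly close to the axis of a loxodromic element $xz$, with $z$ of bounded length. This element is equivalent to $k$, so $x=uk^nv$ with $u,v$ of bounded $P$-length. Thus $B$-bounded sets are $P$-bounded, and $P$ is minimal (compare \cite{OO}).

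{\bf Step 2.} Let $\mathcal P(q)$ be the set of quasi-parabolic $P$ such that $L_q\pe P\pe A$ and $q(t)>0$ for $t$ as in Step 1. \emph{For every $\e>0$ there is $P_\e\in\mathcal P(q)$ whose bounded sets are the sets on which both $q(x)$ and $|[1,x]|_\e$ are bounded.}

Put $m(x,y)=\e^{-1}\log|[x,y]|_\e$ and fix $t\in G$ with $q(t)>0$. Up to uniformly bounded errors,
$$m(x,z)\le\max\{m(x,y),m(y,z)\},\qquad m(gx,gy)=m(x,y)+q(g),\qquad m(x,xt^n)=q(xt^n)$$
for $n\ge0$. Let $P_\e$ be represented by the elements $x^{\pm1}$ with $|q(x)|\le K$ and $m(1,x)\le K$, where $K$ is large. Then $xt^a$ and $yt^b$ are at bounded distance in $P_\e$ as soon as their heights are at least $m(x,y)$ and differ by a bounded amount.

Let $L(x,y)$ consist of the rays $(xt^n)$ and $(yt^n)$, stopped when they reach the height $m(x,y)$. A point $xt^a$ of $L(x,y)$ is either near $L(x,z)$, or it is much higher than $m(x,z)$. In the latter case it is near a point $zt^b$ whose height is at most $m(z,y)+O(1)$. So Lemma~\ref{guess} applies, and $P_\e$ is hyperbolic with the stated bounded sets. The group $G$ fixes $t^{+\infty}$ in the boundary of $P_\e$. Finally, if $z$ moves the point $t^{-\infty}$ of the boundary of $A$, then $[1,t^nzt^{-n}]$ passes near $t^n$. Hence $P_\e\ne L_q$, and $P_\e$ is quasi-parabolic.

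{\bf Step 3.} Every $P\in\mathcal P(q)$ is dominated by $P_\e$ for all small $\e$. Indeed, apply \eqref{GH} in $P$ to the $A$-geodesic $[1,x]$. If $q(x)$ and $|[1,x]|_\e$ are bounded, then so are $a$ and $b$ in \eqref{updown}.

Thus $\mathcal P(q)$ and $\mathcal P(-q)$ are non-empty and directed. No member of one is comparable to a member of the other, since an element $t$ chosen for a structure also serves for the quasi-parabolic structures below it. So these two sets are the connected components of the poset of quasi-parabolic structures between $L_q$ and $A$. Moreover, $E\in\dn A$ is a $q$-valley structure if and only if it dominates all of $\mathcal P(q)$.

The structure $A'$ dominates at least two minimal structures, so it is of general type. By Steps 1 and 2, the orientable lineal structures below $A$ or $A'$ are exactly the minimal structures lying below a quasi-parabolic member of $\dn A$ or $\dn A'$. All the notions involved have now been expressed in terms of the order. We define $q'$ by $\Phi(\mathcal P(q))=\mathcal P(q')$.
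\end{proof}

\subsection{A criterion for hyperbolicity}

Let $E$ have $q$-valleys. A \emph{chord} of $E$ is an arc $[x,y]$ with $E$-close ends. The \emph{depth} of $u\in[x,y]$ is $q(x)-q(u)$. By \eqref{qtri}, no point of a chord has infinite negative depth, and for finite $K$ only finitely many of its vertices have depth at most $K$. The bounds involved depend only on $K$ and $d_E(x,y)$.

A \emph{dip at level $\ell$} is a maximal subsegment of the chord on which $q\le\ell$. It is \emph{deep} if $q(x)-\ell$ is infinite. Every long chord has a long deep dip.

\begin{prop}\label{crit}
A class $E$ with $q$-valleys is hyperbolic if and only if the following holds.
\begin{enumerate}
\item[(D)] There is $R\in\N$ such that the ends of every deep dip of every chord are at $E$-distance at most $R$.
\end{enumerate}
In this case we also have:
\begin{enumerate}
\item[(a)] A point of a chord is $E$-close to its ends if and only if it has finite depth.
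\item[(b)] Two points of a chord which have the same height, and have no infinitely higher point between them, are $E$-close.
\item[(c)] Every point of the $E$-arc from $x$ to $y$ is $E$-close to a point of $[x,y]$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $E$ is hyperbolic, and let $q$ be $L$-Lipschitz for $d_E$. We first prove (c). Let $x,y\in G$, and let $w$ be a point of an $E$-geodesic from $x$ to $y$ whose $E$-distance $n$ from $[x,y]$ is maximal. Move a distance $2n$ from $w$ in both directions along this geodesic, stopping at $x$ or $y$ if necessary. Join the two resulting points to nearest points $x',y'\in[x,y]$ by $E$-geodesics. Together with $[x',y']$, these two geodesics form a path $p$ in $E$ which stays at distance at least $n$ from $w$. By \eqref{floyd}, applied in $E$,
$$|p|_\e\ge c_0e^{\e q(w)+(\e_0-\e L)n}.$$
On the other hand, $d_E(x',y')\le6n$. Replacing each edge of an $E$-geodesic from $x'$ to $y'$ by an $A$-geodesic and using \eqref{GH}, we get
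$$|p|_\e\le C_\e(n+1)e^{\e q(w)+9\e Ln}.$$
For small $\e$, these two inequalities bound $n$ by a constant $\kappa$. This proves (c).

Now let $[u,v]$ be a deep dip at level $\ell$ of a chord $[x,y]$, and let $w$ lie on an $E$-geodesic from $u$ to $v$. Then $w$ is within $\kappa$ of some $w_1\in[u,v]$, so it is $E$-far from $x$ and $y$. Since quadrilaterals are thin, $w$ is within $2\delta+\kappa$ of some $w_2$ in $[x,u]$ or $[v,y]$. The chord $[w_2,w_1]$ has uniformly bounded $E$-length and contains $u$ or $v$. Hence there are uniform constants $C,C'$ such that $q(w_1)\ge\ell-C$, and $w_1$ is among the first $C'$ or the last $C'$ vertices of $[u,v]$ with this property. So the $E$-geodesic from $u$ to $v$ is covered by $2C'$ balls of radius $\kappa$, and (D) follows.

Now assume (D). By compactness, the bound $R$ holds for all dips of a given chord at a sufficiently large finite depth. Only finitely many vertices lie outside these dips, which gives (a). For (b), apply (a) to the chord itself if the two points have finite depth. Otherwise apply it to the smallest dip containing both points.

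It remains to deduce hyperbolicity from (D). For $u\in[x,y]$, choose a subsegment $[a(u),b(u)]\ni u$ whose ends are at $E$-distance at most $R$, with $q(a(u))$ as large as possible. Let $L(x,y)$ consist of $x$, the points $a(u)$, and $y$. By compactness, it suffices to check the conditions of Lemma~\ref{guess} in $G^*$, up to finite errors.

Call $u$ \emph{hidden} in $[x,y]$ if it has infinite depth in a chord contained in $[x,y]$. By (D), this happens exactly when $q(a(u))-q(u)$ is infinite. If $u$ is not hidden, then it is $E$-close to $a(u)$ by (a). The point $a(u)$ is never hidden: a chord hiding it would contain $[a(u),b(u)]$, and one of its deep dips would contradict maximality. So, up to $E$-closeness, $L(x,y)$ is the set of points which are not hidden. In particular, it has finite $E$-diameter if $x,y$ are $E$-close.

Let $u,u'$ be adjacent vertices. If they are not hidden, then $a(u)$ and $a(u')$ are clearly $E$-close. If they are hidden, each lies in the subsegment chosen for the other. Then $q(a(u))=q(a(u'))$, and these two points are $E$-close by (a).

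Finally, let $m$ be the center of the tripod $x,y,z$, and let $u\in[x,m]$ be a point which is not hidden in $[x,y]$. We may assume that $u$ is hidden in $[x,z]$, by a chord $[a,b]$. Necessarily $b\in[m,z]$. No point of $[u,m]$ is infinitely higher than $u$, since otherwise a dip of $[a,b]$ contained in $[x,m]$ would hide $u$. By (b), there is a point $v\in[m,b]$ which is $E$-close to $u$ and such that no point of $[u,v]$ is infinitely higher than $u$.

We claim that $v$ is not hidden in $[y,z]$. Otherwise it is hidden by a chord $[a',b']$ with $a'\in[y,m]$ and $b'\in[v,z]$. Choose a level infinitely above $q(u)$ and infinitely below $q(a)$ and $q(a')$, and let $s$ be the first point of $[v,z]$ which reaches this level. By (b), $s$ is $E$-close to a point of $[a,u]$ and to a point of $[a',m]$. These two points hide $u$ in $[x,y]$, a contradiction. Thus triangles are thin.
\end{proof}

Two long monotone arcs are \emph{$E$-parallel} if they have the same range of heights and their points of equal height are $E$-close. We will often use the following observation.
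\begin{enumerate}
\item[(P)] If a chord of a valley structure $E$ is a finite concatenation of monotone pieces, then each of its deep dips lies between, and infinitely below, two disjoint $E$-parallel arcs, each contained in a single piece.
\end{enumerate}
Indeed, take an infinite interval of levels, infinitely above the dip, which is infinitely far from the heights of the ends of the pieces. The ends of the surrounding dips at these levels sweep out the two arcs.

\subsection{Supports and spines}

The \emph{support} $\supp E$ of a valley structure $E=[Y]$ is the lamination generated by the geodesics $[1,y]$, $y\in Y$. It contains all chords of $E$.

\begin{lem}\label{supp}
Let $E_1,E_2,E_3$ be $q$-valley structures.
\begin{enumerate}
\item[(a)] If every common lower bound of $E_1$ and $E_2$ in $\HH(G)$ is dominated by $E_3$, then $\supp E_3\subseteq\supp E_1+\supp E_2$.
\item[(b)] $E_1$ and $E_2$ have a least upper bound $E_1\vee E_2$, and its chords are their common chords.
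\item[(c)] If $E_1\vee E_2=A$, then every arc lying in a chord of $E_1$ and in a chord of $E_2$ is monotone on both sides of its highest point. In particular, $\supp E_1\cap\supp E_2$ is tame.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $\mathcal S$ generates $\supp E_1+\supp E_2$, then $A/\mathcal S$ is a common lower bound.

(b) Let $R\ge1$ satisfy (D) for both structures, and let $Z$ consist of the elements of length at most $R$ in both. Every common chord is a chord of $[Z]$, by the argument used for Proposition~\ref{crit}(a). The converse is obvious, and $[Z]$ satisfies (D).

(c) Suppose that $[u,v]$ is a long subarc preceding the highest point and that $v$ is not infinitely higher than $u$. Let $u'$ be the highest point of $[u,v]$, taking $u'=u$ if no point is infinitely higher than $u$. Let $v'$ be the first point from $v$ onwards which is as high as $u'$. By Proposition~\ref{crit}(b), $[u',v']$ is a long common chord, which is impossible.
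\end{proof}

The \emph{spine} of $E=[Y]$ is the lamination of $E$-arcs generated by the $E$-geodesics from $1$ to $u$, where $u\in[1,y]$ and $y\in Y$. The $E$-arc between any two points of an arc of $\supp E$ belongs to the spine.

\begin{lem}\label{spine}
Let $E$ be a $q$-valley structure.
\begin{enumerate}
\item[(a)] The spine of $E$ is tame. For $r\in Q(E)\setminus\{0\}$, $E$ is an $r$-valley structure if and only if $r$ increases along all $q$-increasing arcs of the spine.
\item[(b)] If a lamination $\Sigma$ is disjoint from $\supp E$, then $E$ is an $r$-valley structure for some $r$ which vanishes on $\Sigma$, unless $E=A$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $E$ is an $r$-valley structure. Let $u$ lie on a chord $[x,y]$, and let $w_1,w_2$ be $E$-far points lying in this order on the $E$-arc from $x$ to $u$. By Proposition~\ref{crit}(c), $w_1$ is $E$-close to points $a\in[x,u]$ and $b\in[u,y]$, and $w_2$ is $E$-close to a point of the chord $[a,b]$. By Proposition~\ref{crit}(a), $r(w_1)-r(w_2)$ is positive and infinite. So $r$ decreases along the generators of the spine, and this applies in particular to $r=q$.

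Conversely, if $r$ decreases along these generators, then $r(u)\le cq(u)+C$ for all $u\in[1,y]$ and $y\in Y$, with constants $c>0$ and $C$. Hence $E$ has $r$-valleys.

(b) Consider the lamination of $E$-arcs generated by the $E$-geodesics which join two points of a generator of $\Sigma$. Suppose that it shares a long arc with the spine. By Proposition~\ref{crit}(c), two far points of an arc of $\Sigma$ are then $E$-close to two points of an arc of $\supp E$. The arc between the former points lies in $\Sigma\cap\supp E$, a contradiction. So we can apply Lemma~\ref{count} in $E$, and then part (a).
\end{proof}

\begin{cor}\label{disj}
In the setting of Proposition~\ref{transfer}, let $E_1,E_2\prec A$ be valley structures, possibly for different pseudocharacters. Then their supports are disjoint if and only if the supports of $\Phi(E_1)$ and $\Phi(E_2)$ are disjoint.
\end{cor}

\begin{proof}
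It suffices to show that the supports are disjoint if and only if there are $r,s$ such that $E_1$ is a valley structure for $r$ and $s$, and $E_2$ is a valley structure for $r$ and $-s$.

If the supports are disjoint, Lemma~\ref{spine}(b) gives $r_i$ for $E_i$ which vanishes on the other support. Take $r=r_1+r_2$ and $s=r_1-r_2$.

Conversely, let a long arc lie in chords of both structures, and let $u$ be its highest point with respect to $r$. It has a point $v$ infinitely lower than $u$, since otherwise it would be a long chord without deep dips. By Proposition~\ref{crit}(b), for each $i$ the point $v$ lies in a chord of $E_i$ with end $u$, and $v$ is $E_i$-far from $u$. By Proposition~\ref{crit}(a), $s(u)-s(v)$ is both positive and negative, which is absurd.
\end{proof}

\section{Folds}\label{sec:folds}

\subsection{Folding rays}

A \emph{$q$-ray} is a sequence $\rho(t)\in G$, $t\in\N$, with bounded steps and with $q(\rho(t))=t+O(1)$. We identify rays with the same limit point. Every quasi-geodesic ray along which $q$ increases can be parametrized as a $q$-ray. Rays $\rho$ and $\sigma$ are \emph{independent} if $\la\rho\ra$ and $\la\sigma\ra$ are disjoint.

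\begin{defn}
The \emph{fold} of $q$-rays $\rho_0,\dots,\rho_k$ is the class
$$F_q(\rho_0,\dots,\rho_k)=\big[X\cup\{\rho_i(t)^{-1}\rho_j(t)\mid t\in\N,\ 0\le i,j\le k\}\big].$$
We usually omit $q$. An element $\gamma\in G^*$ \emph{fixes $\rho$ up to $t$} if it fixes $\rho(0)$ and $\rho(t)$. We say that $\rho$ \emph{controls} $\sigma$ if, whenever $\rho$ and $\gamma\rho$ share a long arc containing $\rho(t)$, the element $\gamma$ fixes both $\rho$ and $\sigma$ up to $t$. We say that $\rho$ is \emph{rigid} if every $\gamma$ for which $\rho$ and $\gamma\rho$ share a long arc fixes all points of $\rho$.
\end{defn}

Control is transitive. A fold does not change when all its rays are translated by the same element. Every common lower bound of $F(\rho,\sigma)$ and $F(\sigma,\tau)$ is dominated by $F(\rho,\sigma,\tau)$, and hence by $F(\rho,\tau)$. We call this the \emph{triangle relation}.

Let $N(\rho)\le G$ be the stabilizer of the limit point of $\rho$. If $\rho$ is rigid, compactness gives two consequences. First, $N(\rho)$ moves the points of $\rho$ by a bounded amount. Second, for every $C$ there is $L$ such that $\gamma\in N(\rho)$ whenever $\rho$ and $\gamma\rho$ are $C$-close along a length $L$.

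\begin{lem}\label{fold}
Let $\rho_0,\dots,\rho_k$ be pairwise independent $q$-rays such that $\rho_1,\dots,\rho_k$ control $\rho_0$. Then $F(\rho_0,\dots,\rho_k)$ is a $q$-valley structure with support $\sum_i\la\rho_i\ra$. Each of its chords is a finite concatenation of translates of \emph{blocks}
$$[\rho_i(t),\rho_0(t)]\qquad\text{and}\qquad[\rho_i(t),\gamma\rho_j(s)].$$
Here $i,j\ge1$, and in the second case $\rho_0$ and $\gamma\rho_0$ share a long arc with highest point $\rho_0(t)=\gamma\rho_0(s)$. Every long block contains a long arc of $\rho_i$.
\end{lem}

\begin{proof}
The class clearly has $q$-valleys. Join the ends of a chord by a shortest chain of translates of long arcs $[\rho_i(t),\rho_0(t)]$. Each link has two monotone halves, which we call free ($\rho_i$) and basic ($\rho_0$).

Suppose that two consecutive links backtrack along a long arc. If one of the two halves involved is free, then so is the other, by independence. By control the two links then cancel, contrary to minimality. So backtracking occurs only between basic halves, and each link takes part in it at most once. Such a pair of links tightens to a block of the second kind. By independence and minimality, this block begins and ends with long parts of the two free halves. Hence there is no backtracking between blocks.

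A deep dip lies in a single block. Its ends are, up to uniformly bounded errors, joined to a common point of a basic half by at most one generator each. So (D) holds and Proposition~\ref{crit} applies.
\end{proof}

\begin{cor}\label{mutual}
Suppose that the pairwise independent $q$-rays $\rho_0,\dots,\rho_k$ all control each other. Then $F(\rho_0,\rho_1)$ is covered by $A$. If $F(\rho_0,\dots,\rho_k)\pe F(\rho_0,\sigma)$ for a $q$-ray $\sigma$, then $\sigma$ is one of the $\rho_i$.
\end{cor}

\begin{proof}
All blocks now have the form $[\rho_i(t),\rho_j(t)]$. If $F(\rho_0,\rho_1)\pe E\prec A$, then $E$ has a long deep dip, which is a translate of some $[\rho_0(t),\rho_1(t)]$. Applying (D) to this chord of $E$, we see that $d_E(\rho_0(n),\rho_1(n))$ is bounded for $n\in\N$. So $E=F(\rho_0,\rho_1)$.

In the second statement, let $\sigma\ne\rho_0$ and let $t$ be infinite. The chord $[\rho_0(t),\sigma(t)]$ is a translate of a single block. By control, it equals $[\rho_0(t),\rho_i(t)]$ for some $i$. Hence $\sigma=\rho_i$.
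\end{proof}

\begin{lem}\label{replace}
Let $\rho,\sigma,\tau$ be $q$-rays such that $\sigma$ controls $\tau$ and $\la\rho\ra\subseteq\la\sigma\ra$. Then there is a $q$-ray $\tilde\tau$ such that every arc $[\rho(t),\tilde\tau(t)]$ is a translate of $[\sigma(t),\tau(t)]$. In particular, the pairs $(\rho,\tilde\tau)$ and $(\sigma,\tau)$ have the same fold and the same control relations. If $\rho$ is rigid, then $\sigma\in G\rho$.
\end{lem}

\begin{proof}
A long initial arc of $\rho$ lies in a translate of $\sigma$. So there are $\gamma_n\in G$ such that $\rho[0,n]$ is uniformly close to $\gamma_n\sigma$. By control and compactness, for large $n$ the points $\gamma_n\sigma(0)$ stay in a bounded set, and the rays $\gamma_n\tau$ agree along longer and longer initial segments. Let $\tilde\tau$ be their limit.

The rays $\gamma_n^{-1}\rho$ follow longer and longer initial segments of $\sigma$. If $\rho$ is rigid, they are eventually equal to each other, and hence to $\sigma$.
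\end{proof}

\subsection{Recognizing folds}

We now prove that, under suitable conditions, the image of a fold under an order isomorphism is a fold. The idea is to attach both rays to a third one whose lamination is minimal. The next lemma explains why this helps.

\begin{lem}\label{unique}
Let $M$ be a $q$-valley structure with $\supp M\subseteq\Sigma_0+\Sigma$, where $\Sigma_0$ is tame, minimal and disjoint from $\Sigma$. Suppose that no structure $E$ with $M\pe E\prec A$ has support in $\Sigma_0$. Then $M$-parallel arcs of $\Sigma_0$ coincide.
\end{lem}

\begin{proof}
Let $\Sigma_0=\la\mathcal S\ra$, where $q$ increases along $\mathcal S$. It suffices to consider parallel arcs $\alpha,\beta$ contained in translates of members of $\mathcal S^*$. These are uniform quasi-geodesics in $M$. So their points of equal height, far from the ends, are at uniformly bounded $M$-distance. The chord between two such points alternates between $\Sigma_0$ and $\Sigma$. The number $n(\alpha,\beta)$ of its maximal long subarcs in $\Sigma$ is therefore uniformly bounded, and it does not depend on the chosen height.

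We claim that $n(\alpha,\beta)$ is always $0$. Otherwise choose $\alpha,\beta$ for which it is maximal. Let $b$ be the point where the first long arc of $\Sigma$ begins on the way from $\alpha$ to $\beta$. By Lemma~\ref{minimal}(c), $\alpha$ contains long arcs $\mu$ and $\gamma\mu$ with $q(\gamma)$ infinite. Both $\beta$ and $\gamma\beta$ contain arcs parallel to $\gamma\mu$. The arc $[b,\gamma b]$ lies in $\Sigma_0$, and it is long because $q(\gamma)$ is infinite. Hence the path from $\beta$ to $b$, then to $\gamma b$, and then to $\gamma\beta$ does not backtrack. It has $2n(\alpha,\beta)$ maximal long subarcs in $\Sigma$, a contradiction.

Thus points of $\alpha$ and $\beta$ of equal height are $A/\mathcal S$-close. Far from the ends, their $A/\mathcal S$-distance is uniformly bounded: otherwise a diagonal sequence of examples would contradict the claim. Let $Z$ consist of the elements of length at most $R$ in both $M$ and $A/\mathcal S$, where $R$ is large. The chords of $[Z]$ lie in $\Sigma_0$. By (P) and the uniform bound just obtained, $[Z]$ satisfies (D). So $[Z]$ is a hyperbolic structure between $M$ and $A$ with support in $\Sigma_0$. By assumption $[Z]=A$, and hence $\alpha=\beta$.
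\end{proof}

\begin{prop}\label{recog}
Let $\Psi\colon\dn A_1\to\dn A$ be an isomorphism as in Proposition~\ref{transfer}, and let $q_1\in Q(A_1)$ correspond to $q$. Let $\rho_0,\rho_1,\rho_2$ be pairwise independent $q_1$-rays in $A_1$ such that $\rho_1$ controls $\rho_2$ and $\rho_2$ controls $\rho_0$. For $i=1,2$, put
$$D_i=\Psi F(\rho_0,\rho_i),\qquad E=\Psi F(\rho_2,\rho_1),\qquad M=\Psi F(\rho_0,\rho_1,\rho_2),$$
$$\Sigma_0=\supp D_1\cap\supp D_2,\qquad\Sigma_i=\supp D_i\cap\supp E.$$
Assume the following.
\begin{enumerate}
\item[(i)] There is $B\in\dn A_1$ such that $q_1\notin Q(B)$ and every $r\in Q(A_1)\setminus Q(B)$ increases or decreases along $\rho_0$.
\item[(ii)] $\Sigma_0$ is tame, minimal and disjoint from $\supp E$.
\end{enumerate}
Then $\supp D_i=\Sigma_0+\Sigma_i$, $\supp E=\Sigma_1+\Sigma_2$, and the following hold.
\begin{enumerate}
\item[(a)] $M$-parallel arcs of $\Sigma_0$ coincide.
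\item[(b)] Every long monotone arc of $\supp D_i$ contains a long arc which is $D_i$-parallel to an arc of $\Sigma_0$.
\item[(c)] Suppose that $\rho_2$ also controls $\rho_1$. Then there are $q$-rays $\sigma_0,\sigma_1,\sigma_2$ with $\la\sigma_0\ra\subseteq\Sigma_0$ and $\la\sigma_i\ra=\Sigma_i$ for $i=1,2$, such that $\sigma_1,\sigma_2$ control each other and $\sigma_0$, and
$$E=F(\sigma_1,\sigma_2),\qquad D_i\pe F(\sigma_0,\sigma_i).$$
\end{enumerate}
\end{prop}

\begin{proof}
The decompositions of the supports follow from the triangle relations and Lemma~\ref{supp}(a). So does the inclusion $\supp M\subseteq\Sigma_0+\supp E$. The laminations $\Sigma_0,\Sigma_1,\Sigma_2$ are pairwise disjoint by (ii), and they are non-trivial by Corollary~\ref{disj}.

(a) Let $M\pe E_0\prec A$. By Lemma~\ref{fold}, the support of $\Psi^{-1}(E_0)$ is not disjoint from $\la\rho_1\ra+\la\rho_2\ra$. By Corollary~\ref{disj}, $\supp E_0$ is not disjoint from $\supp E$, so it is not contained in $\Sigma_0$. Now apply Lemma~\ref{unique}.

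(b) By (i), $F(\rho_0,\rho_i)$ is a valley structure for $r$ or $-r$ whenever $r\in Q(F(\rho_0,\rho_i))\setminus Q(B)$. By Proposition~\ref{transfer}, the corresponding statement holds for $D_i$ and $\Psi(B)$. So the spine of $D_i$ is minimal, by Lemmas~\ref{spine}(a) and~\ref{minimal}(a). Apply Lemma~\ref{minimal}(b) in $D_i$ to the sublamination of the spine generated by the monotone arcs of $\Sigma_0$.

(c) By Lemma~\ref{fold}, no two of the three folds have a long common chord. So any two of $D_1,D_2,E$ have least upper bound $A$, and all $\Sigma_i$ are tame. By Corollary~\ref{mutual}, $E$ is covered by $A$.

{\bf Step 1: the shape of the chords.} Let $\alpha\in\Sigma_i$ and $\beta\in\Sigma_j$ be disjoint $E$-parallel arcs, where $i,j\in\{1,2\}$. By (b), we can shrink them so that they are parallel, in $D_i$ and $D_j$ respectively, to arcs of $\Sigma_0$. By (a), this is the same arc $\mu$ for both. If $i=j$, we obtain a long common chord of $E$ and $D_i$, which is impossible. Hence
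\begin{equation}\label{same}
\text{$E$-parallel arcs which lie in the same $\Sigma_i$ coincide.}
\end{equation}

Let $i=1$ and $j=2$. Choose $x_0\in\mu$, $x_1\in\alpha$, $x_2\in\beta$ of the same height, and let $m$ be the center of the tripod they span. Each leg $[m,x_k]$ lies in chords of two of the three structures. So it lies in $\Sigma_k$, and it is monotone by Lemma~\ref{supp}(c).

Call a chord of $E$ a \emph{V} if it descends along a long monotone arc of $\Sigma_1$ and then ascends along a monotone arc of $\Sigma_2$. We have shown that $[x_1,x_2]$ is a V. By (P), every deep dip of a chord of $E$ is a deep dip of a V. By \eqref{same},
\begin{equation}\label{Vs}
\text{two V's which share a long arc coincide below its highest point.}
\end{equation}

{\bf Step 2: the rays $\sigma_1,\sigma_2$.} Represent one V by a sequence of geodesics $V_n$, with uniform constants and with depths tending to infinity. Take any infinite subsequence, and cut off the tops of its members in any way that leaves the depths unbounded. Add to $X$ the elements $u^{-1}v$, where $u,v$ are the ends of a dip of one of these truncated geodesics, and call the resulting class $E_0$. Then $E\pe E_0\prec A$.

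A deep dip of a chord of $E_0$ lies in a V contained in that chord. Infinitely above the dip, this V shares a long arc with a translate of one of the truncated geodesics. By \eqref{Vs}, the dip is a deep dip of that translate. So $E_0$ satisfies (D), and $E_0=E$ because $E$ is covered by $A$. In particular, every infinite subsequence of $(V_n)$ generates $\supp E$.

Say that $V_m$ and $V_n$ \emph{match up to $L$} if, after a translation, their parts lying at most $L$ above the bottom are at Hausdorff distance at most $\kappa$. By \eqref{Vs} and compactness, we can fix $\kappa$ so that, for each $L$, geodesics which do not match up to $L$ have uniformly bounded overlaps under translation. There is no infinite set of pairwise non-matching geodesics, since it would split into two subsequences generating disjoint laminations.

By Ramsey's theorem and diagonalization, we may assume that $V_k$ and $V_{k+1}$ match up to $2^k$ for all $k$. Translate each $V_{k+1}$ into matching position with $V_k$. The bottom moves by a bounded amount at each step. So the two halves converge to two distinct boundary points, and the parts of $V_k$ up to $2^{k-1}$ exhaust a line joining these points, up to uniformly bounded error. Let $\sigma_1,\sigma_2$ be the two halves of this line. For these truncations $E_0=F(\sigma_1,\sigma_2)$, so $E=F(\sigma_1,\sigma_2)$ and $\la\sigma_i\ra=\Sigma_i$. By \eqref{Vs}, the two rays control each other.

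{\bf Step 3: the ray $\sigma_0$.} Apply Step 1 to parallel arcs of $\sigma_1$ and $\sigma_2$. Then $m=\sigma_1(0)$, and the leg $[m,x_0]$ is $D_i$-parallel to an initial arc of $\sigma_i$ for $i=1,2$. Represent this leg by segments $\mu_n$ with uniform constants. By (a), any two long members of $\{\mu_n\}^*$ coincide along the shorter one. Hence the $\mu_n$ converge to a $q$-ray $\sigma_0$ with $D_i\pe F(\sigma_0,\sigma_i)$. An element fixing $\sigma_i$ up to $t$ takes $\sigma_0[0,t]$ to a parallel arc, which equals $\sigma_0[0,t]$ by (a). So $\sigma_i$ controls $\sigma_0$.
\end{proof}

\section{Reconstructing the group}\label{sec:rec}

\subsection{Generic rays}

Let $G$ be acylindrically hyperbolic and let $A_0=[X_0]\in\AH(G)$ be non-trivial. Passing to $G/K(G)$ changes neither $\HH(G)$ nor $\AH(G)$, so we assume that $K(G)=1$.

By \cite[Lemma 6.18]{DGO} and \cite[Corollary 3.17]{Hull}, there is a loxodromic element $b$ such that $\la b\ra$ is a maximal virtually cyclic subgroup and is hyperbolically embedded in $(G,X_0)$. In particular, $\la b\ra$ is malnormal, and its distinct cosets share no long $A_0$-arc. We put
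$$A=[X],\qquad X=X_0\cup\la b\ra.$$
This structure is acylindrical and non-trivial by \cite[Propositions 5.9 and 6.5]{ABO}. We will prove Theorem~\ref{main3} for this $A$.

Choose a loxodromic element $g$ for $A$ in the same way, and let $\theta$ be the ray $(g^n)_{n\ge0}$. If $\theta$ and $\gamma\theta$ share a long arc, then $\gamma\in\la g\ra^*$. By \cite{BF}, $\dim Q(A)=\infty$ and some element of $Q(A)$ is positive on $g$. Put $B=[X\cup\la g\ra]\in\HH(G)$, so that $Q(B)=\{r\in Q(A)\mid r(g)=0\}$.

\begin{defn}
A \emph{generic ray} is a translate of a sequence
$$\chi(i)=w_1b^{n_1}w_2b^{n_2}\cdots w_ib^{n_i}$$
along which some element of $Q(A)$ grows at a uniform linear rate. Here the $w_i$ range over a finite subset of $G\setminus\la b\ra$, and $n_i=2^{j_i}$ for an increasing sequence of integers $j_i$ of density zero.
\end{defn}

The density condition only ensures that finitely many generic rays never use up all exponents.

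\begin{lem}\label{generic}
\begin{enumerate}
\item[(a)] If a generic ray $\chi$ shares a long arc with $\gamma\chi$, then $\gamma=1$. Thus $\chi$ is rigid, controls every ray, and is independent of $\theta$. Generic rays with disjoint sets of exponents are independent.
\item[(b)] Every non-zero $r\in Q(A)$ increases along some generic ray $\chi$. If $q_1,\dots,q_k\in Q(A)$ increase along a ray $\rho$, then they increase along a generic ray $\chi$ such that $F_{q_1}(\rho,\chi)=\dots=F_{q_k}(\rho,\chi)$. In both cases, $\chi$ can be chosen independent of finitely many given generic rays.
\item[(c)] If $q$ increases along $\theta$ and along a generic ray $\chi$, then $F_q(\theta,\chi)$ is covered by $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $n_i\to\infty$, a generic ray traces a quasi-geodesic in $A_0$, whose syllables $b^{n_i}$ run along distinct cosets of $\la b\ra$. An $A_0$-arc with $A$-close ends has finite $A$-diameter. So if translates of two generic rays share a long $A$-arc, then they share an $A_0$-arc with $A$-far ends. This arc contains many consecutive syllables of the first ray, with infinite exponents. Each of them shares a long $A_0$-arc with a syllable of the second ray. So the two syllables lie in the same coset and, away from the ends of the common arc, coincide. Their exponents then differ by a finite amount, and hence are equal.

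This is impossible if the sets of exponents are disjoint. If the rays are $\chi$ and $\gamma\chi$, then $\gamma$ preserves two distinct cosets of $\la b\ra^*$, so $\gamma=1$ by malnormality.

(b) Let $v=(q_1,\dots,q_k)\colon G\to\mathbb R^k$. Products of powers of finitely many elements show that $v(G\setminus\la b\ra)$ is $C$-dense in the span of $v(G)$ for some $C$. Also $v(b)=0$. Choose $w_i$ inductively so that $v(w_i)$ is within $C+1$ of $v(\rho(i))-v(\chi(i-1))$. Then $v(\chi(i))=v(\rho(i))+O(1)$. The vectors to be approximated stay bounded, so finitely many elements $w_i$ suffice. This proves the second statement. For the first one, follow the powers of an element on which $r$ is positive. Independence is achieved by using new exponents.

(c) Let $F(\theta,\chi)\pe E\prec A$. By Lemma~\ref{fold}, $E$ has a chord $[\chi(t),\theta(t)]$ or $[\chi(t),g^k\chi(s)]$, with $s,t$ infinite and $k\ne0$. If $k$ is infinite, the latter chord has a deep dip which is a translate of a chord of the first kind. If $k$ is finite, the loxodromic element $g^k$ moves $\chi(t)$ by a finite $E$-distance. Then $\chi(t)$ is $E$-close to the axis of $g$, and hence to $\theta(t)$. In all cases $E$ has a long chord of the first kind, and (D) gives $E=F(\theta,\chi)$.
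\end{proof}

By Lemma~\ref{count}, for finitely many pairwise independent generic rays there is $q\in Q(A)$ which increases along all of them and along $\theta$.

\subsection{Images of folds}

From now on we fix an isomorphism $\Phi\colon\dn A\to\dn A'$, where $A'\in\HH(G')$. We use the notation $q\mapsto q'$ of Proposition~\ref{transfer}.

\begin{lem}\label{types}
To each ray $\rho$ which is generic or a translate of $\theta$ one can assign a non-trivial lamination $\Sigma(\rho)$ in $A'$, depending only on $G\rho$, with the following properties.
\begin{enumerate}
\item[(a)] If $\rho,\sigma$ are independent, then $\Sigma(\rho)$ and $\Sigma(\sigma)$ are disjoint, and $\supp\Phi F_q(\rho,\sigma)=\Sigma(\rho)+\Sigma(\sigma)$ for every $q$ increasing along both rays.
\item[(b)] Let $q(g)>0$. Then $\Sigma(\theta)$ is tame with respect to $q'$ and minimal. If $r(g)>0$, then $r'$ increases along the $q'$-increasing arcs of $\Sigma(\theta)$.
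\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $S(\rho,\sigma)$ for the support of the image of a fold of $\rho$ and $\sigma$. Let $\Sigma(\rho)$ be the intersection of these supports over all $\sigma$ independent of $\rho$ and all pseudocharacters. By Corollary~\ref{disj}, $S(\rho_1,\rho_2)$ and $S(\rho_3,\rho_4)$ are disjoint if the four rays are pairwise independent.

Consider three folds $F_{q_i}(\rho,\sigma_i)$, where $\sigma_1,\sigma_2$ are independent. By Lemma~\ref{generic}(b), there are new generic rays $\chi_1,\chi_2$ whose folds with $\rho$ are the same for $q_1,q_2,q_3$. By the triangle relation and Lemma~\ref{supp}(a), we have $S(\rho,\sigma_1)\subseteq S(\rho,\chi_j)+S(\chi_j,\sigma_1)$. The last summand is disjoint from $S(\rho,\sigma_2)$. This gives the first of the inclusions
$$S(\rho,\sigma_1)\cap S(\rho,\sigma_2)\subseteq S(\rho,\chi_1)\cap S(\rho,\chi_2)\subseteq S(\rho,\sigma_3),$$
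and the second is proved in the same way. Hence $\Sigma(\rho)=S(\rho,\sigma_1)\cap S(\rho,\sigma_2)$, which is non-trivial by Corollary~\ref{disj}. Intersecting the inclusion $S(\rho,\sigma)\subseteq S(\rho,\chi)+S(\sigma,\chi)$, for a new ray $\chi$, with $S(\rho,\sigma)$ gives the required formula. Disjointness follows by folding $\rho$ and $\sigma$ with two different new rays.

(b) We have $F_q(\theta,\chi_1)\vee F_q(\theta,\chi_2)=A$ for independent generic rays $\chi_1,\chi_2$. So $\Sigma(\theta)$ is tame by Lemma~\ref{supp}(c). If $r(g)>0$, choose $\chi$ with $F_q(\theta,\chi)=F_r(\theta,\chi)$, and apply Lemma~\ref{spine}(a) to the image of this fold. Minimality now follows from Lemma~\ref{minimal}(a) with $W=Q(\Phi(B))$.
\end{proof}

\begin{cor}\label{image}
Let $\xi,\eta$ be independent generic rays, and let $q$ increase along $\theta,\xi,\eta$. Then there are $q'$-rays $\lambda,\xi',\eta'$ with $\la\lambda\ra\subseteq\Sigma(\theta)$, $\la\xi'\ra=\Sigma(\xi)$ and $\la\eta'\ra=\Sigma(\eta)$, such that $\xi',\eta'$ control each other and $\lambda$, and
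$$\Phi F(\xi,\eta)=F(\xi',\eta'),\qquad\Phi F(\theta,\eta)=F(\lambda,\eta').$$
\end{cor}

\begin{proof}
By Lemma~\ref{types}, Proposition~\ref{recog} applies to $\Phi$ and $\theta,\xi,\eta$. The second equality holds because $F(\theta,\eta)$ is covered by $A$.
\end{proof}

\subsection{Preimages of folds}

Since nothing is assumed about $A'$, long arcs of $\xi'$ could a priori have complicated stabilizers. The next proposition is our tool for controlling them, and it will also give surjectivity.

\begin{prop}\label{back}
Let $\xi,\eta,\zeta$ be pairwise independent generic rays. Write
$$\Phi F(\xi,\zeta)=F(\xi',\zeta'),\qquad\Phi F(\theta,\eta)=F(\lambda,\eta'),$$
where each of the two pairs of rays has the properties listed in Corollary~\ref{image}. Suppose that both structures are $q'$-valley structures, and parametrize all four rays by $q'$. If $\xi'$ controls $\eta'$, then $\eta'$ controls $\xi'$, and
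$$F_{q'}(\xi',\eta')=\Phi F_q(\xi,a\eta)\quad\text{for some }a\in G.$$
\end{prop}

\begin{proof}
All valley structures below $A'$ which occur in this proof have supports disjoint from $\Sigma(\chi)$ for a new generic ray $\chi$. Suppose that such a support is also disjoint from $\Sigma(\rho)$. Comparing with a fold of $\rho$ and $\chi$ and using Corollary~\ref{disj}, we see that the support of the preimage is disjoint from $\la\rho\ra$.

We apply Proposition~\ref{recog} to $\Phi^{-1}$ and the rays $\lambda,\xi',\eta'$, and keep its notation. Here $D_2=F(\theta,\eta)$. By the previous paragraph, $\supp D_1$ is disjoint from $\la\eta\ra$, and $\supp E$ is disjoint from $\la\theta\ra$. Since $\supp D_2\subseteq\supp D_1+\supp E$, we get $\Sigma_0=\la\theta\ra$ and $\Sigma_2=\la\eta\ra$. So (ii) holds. Condition (i) holds with $\Phi(B)$, by Lemma~\ref{types}(b).

{\bf Step 1: $\eta'$ controls $\xi'$.} By transitivity, $\xi'$ and $\zeta'$ both control $\eta'$ and $\lambda$. Put
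$$S'=F(\lambda,\xi')\vee F(\eta',\xi'),\qquad T'=F(\lambda,\zeta')\vee F(\eta',\zeta').$$
By Lemma~\ref{fold}, the chords of $S'$ are the concatenations of translates of arcs $[\xi'(t),\gamma\xi'(t)]$, where $\gamma$ fixes $\eta'$ up to $t$. The same holds for $T'$ and $\zeta'$. Thus we have to show that $S'=A'$.

Such an element $\gamma$ has finite length, and pseudocharacters are invariant under conjugation. So $Q(S')=Q(A')$. Moreover, $S'$ and $T'$ have disjoint supports, and every common lower bound of $T'$ and $F(\xi',\zeta')$ is dominated by $S'$. Hence $S=\Phi^{-1}(S')$ satisfies
$$D_1\pe S,\qquad Q(S)=Q(A),\qquad\supp S\subseteq\la\xi\ra+\la\zeta\ra.$$

Suppose that $S\ne A$. By (P), a chord of $S$ contains disjoint $S$-parallel arcs $\alpha,\beta$, each lying in a translate of $\xi$ or $\zeta$. By Proposition~\ref{recog}(b), we may assume that $\alpha$ is $D_1$-parallel to an arc $\mu$ of a translate of $\theta$.

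We claim that $h\alpha_0\subseteq\beta$ for some long $\alpha_0\subseteq\alpha$ and some $h\in G^*$. Otherwise, after shrinking, $\alpha$ and $\beta$ are translates of disjoint arcs of $\xi\cup\zeta$ which are far from the initial points of these rays. Represent them by segments $\alpha_n,\beta_n$. Pass to a subsequence for which all the corresponding segments of $\xi\cup\zeta$ are pairwise disjoint. By Lemma~\ref{generic}(a), the families $\{\alpha_n\}$ and $\{\beta_n\}$ generate disjoint laminations. Lemma~\ref{count} gives $r\in Q(A)$ which increases along the first family and vanishes on the second. Then $r\notin Q(S)$, a contradiction.

Note that $h\ne1$. The element $h$ takes a long subarc of $\mu$ to an arc which is $M$-parallel to a subarc of $\mu$. By Proposition~\ref{recog}(a), $\mu$ and $h\mu$ share a long arc. So $h$ is conjugate to $g^k$ for some $k\ne0$, and $\mu$ lies on its axis.

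Let $u\in\alpha_0$. Since $hu$ is $S$-close to a point of $\alpha$, the arc $[u,hu]$ lies in $\supp S$. If $k$ is infinite, this arc contains a long part of the axis of $h$. If $k$ is finite, then $h$ moves every $u\in\alpha_0$ by a finite $S$-distance, so $\alpha_0$ is $S$-parallel to a part of the axis. In both cases $\supp S$ contains a long arc of $\la\theta\ra$. This contradiction shows that $S=A$.

{\bf Step 2: the preimage.} Proposition~\ref{recog}(c) now gives $E=F_q(\sigma_1,\sigma_2)$ with $\la\sigma_2\ra=\la\eta\ra$. By the triangle relation for $\xi',\eta',\zeta'$,
$$\la\xi\ra\subseteq\supp E+\supp\Phi^{-1}F(\eta',\zeta').$$
The last summand is disjoint from $\la\xi\ra$, so $\la\xi\ra\subseteq\la\sigma_1\ra$. By Lemma~\ref{replace}, $\sigma_1\in G\xi$ and $\sigma_2\in G\eta$.
\end{proof}

\begin{lem}\label{rigid}
The rays $\xi'$ and $\eta'$ in Corollary~\ref{image} are rigid, and $N(\xi')=N(\eta')$.
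\end{lem}

\begin{proof}
Take a new generic ray $\zeta$ along which $q$ increases. By Corollary~\ref{image} and Lemma~\ref{replace}, we can write $\Phi F(\xi,\zeta)=F(\xi',\zeta')$ with the same ray $\xi'$. By Lemma~\ref{spine}(b), $F(\lambda,\eta')$ is an $r'$-valley structure for some $r'$ which vanishes on $\la\xi'\ra+\la\zeta'\ra$. Both folds are then valley structures for $s=q'+Kr'$, where $K>0$. We choose $K$ so large that $s$ grows at least twice as fast as $q'$ along $\eta'$.

When the rays are parametrized by $s$, each point of $\xi'$ is matched with an earlier point of $\eta'$ than before. So $\xi'$ still controls $\eta'$. By Proposition~\ref{back}, $\eta'$ controls $\xi'$ in this parametrization.

Return to the parametrization by $q'$. An element $\gamma$ which fixes $\xi'$ up to an infinite $t$ fixes $\eta'$ up to $t$, and therefore fixes $\xi'$ up to $2t$. So there is no point at which $\xi'$ and $\gamma\xi'$ diverge, and $\xi'$ is rigid. The remaining statements follow from mutual control.
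\end{proof}

By Lemmas~\ref{rigid} and~\ref{replace}, each generic ray $\xi$ thus determines a rigid ray $\xi'$ with $\la\xi'\ra=\Sigma(\xi)$, uniquely up to translation by $G'$.

\begin{lem}\label{kernel}
For every generic ray $\xi$, the group $N(\xi')$ is the kernel $N$ of the action of $G'$ on the boundary of $A'$.
\end{lem}

\begin{proof}
Let $\pi$ be a generic ray independent of $\xi$, and let $x\in G'$. If $N(\pi')\subseteq N(x\xi')$, then $\pi'$ controls $x\xi'$ by rigidity. Proposition~\ref{back} therefore gives
\begin{equation}\label{cohopf}
N(\pi')\subseteq N(x\xi')\ \Longrightarrow\ N(\pi')=N(x\xi').
\end{equation}

Let $\gamma\in G'\setminus N(\xi')$. We show that $N(\gamma\xi')=N(\xi')$. Fix a large $L$, depending on $\xi'$ and $\gamma$. For $m\gg n\gg L$, the geodesic $p=[\xi'(n),\gamma\xi'(m)]$ contains, far from its ends, a segment $w$ which follows each of $\xi'$ and $\gamma\xi'$ along a length $L$.

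Let $h=\gamma\xi'(m)\xi'(n)^{-1}$. Since $\gamma^{-1}h\notin N(\xi')$, rigidity bounds the backtracking between $p$ and $hp$ independently of $m$ and $n$. So the geodesics joining points of the orbit $\la h\ra\xi'(n)$ pass within $2\delta$ of the intermediate translates $h^iw$. A pseudocharacter which increases along $\xi'$ is positive on $h$, so it increases along these geodesics. Their lamination is disjoint from the lamination $\Sigma$ generated by all geodesics having no translate of $w$ in their $4\delta$-neighborhood. By Lemma~\ref{count}, some non-zero $r'\in Q(A')$ vanishes on $\Sigma$.

By Lemma~\ref{generic}(b), $r$ increases along a generic ray $\pi$ independent of $\xi$. Then $\la\pi'\ra$ lies in the support of an $r'$-valley structure. So $r'$ has infinite variation on every long arc of $\pi'$, and no such arc lies in $\Sigma$. Hence there are translates $xw$ which are $4\delta$-close to geodesics with ends arbitrarily far out on $\pi'$.

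The group $N(\pi')$ has bounded orbits, so it has an orbit whose diameter is bounded in terms of $\delta$. It also fixes the limit of $\pi'$. Hence, if $xw$ is far enough out, $N(\pi')$ moves its points by an amount bounded in terms of $\delta$ alone. If $L$ was chosen large enough, rigidity gives $N(\pi')\subseteq N(x\xi')\cap N(x\gamma\xi')$. By \eqref{cohopf}, $N(x\xi')=N(x\gamma\xi')$, as required.

Thus $N(\xi')$ is a normal subgroup with bounded orbits, so it acts trivially on the boundary. The reverse inclusion is obvious.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main3}]
The structure $A'$ is of general type by Proposition~\ref{transfer}. Fix pairwise independent generic rays $\xi_1,\xi_2,\xi_3$, and $q\in Q(A)$ which increases along them and along $\theta$. By Lemmas~\ref{rigid} and~\ref{kernel}, all translates of $\xi_1',\xi_2',\xi_3'$ are rigid and have stabilizer $N$. In particular, they all control each other.

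By Corollaries~\ref{image} and~\ref{mutual}, for $i<j$ and $a\in G$ there is a unique $f_{ij}(a)\in G'/N$ such that
$$\Phi F(\xi_i,a\xi_j)=F(\xi_i',f_{ij}(a)\xi_j').$$
The map $f_{ij}\colon G\to G'/N$ is injective by Corollary~\ref{mutual} and Lemma~\ref{generic}(a). It is surjective by Proposition~\ref{back}. Translating $\xi_2'$ and $\xi_3'$, we may assume that $f_{12}(1)=f_{23}(1)=1$.

Let $a_1,a_2\in G$. The structure
$$F\big(\xi_1',\ f_{12}(a_1)\xi_2',\ f_{12}(a_1)f_{23}(a_2)\xi_3'\big)$$
is a common lower bound of $\Phi F(\xi_1,a_1\xi_2)$ and $\Phi F(a_1\xi_2,a_1a_2\xi_3)$. By the triangle relation in $G$, it is dominated by $\Phi F(\xi_1,a_1a_2\xi_3)$. Corollary~\ref{mutual} yields
$$f_{13}(a_1a_2)=f_{12}(a_1)f_{23}(a_2).$$
Taking $a_1=1$ or $a_2=1$, we see that the three maps coincide. So $f_{12}$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
An isomorphism $\Phi$ from $\HH(G)$ onto an initial segment of $\HH(G')$ maps $\dn A$ onto $\dn\Phi(A)$. So $G'$ surjects onto $G/K(G)$ by Theorem~\ref{main3}.

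Conversely, suppose that $G'/N\cong G/K(G)$. Taking preimages of generating sets identifies $\HH(G)\cong\HH(G'/N)$ with the set of hyperbolic structures on $G'$ in which $N$ is bounded. This set is an initial segment.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
(a) The ``if'' part is clear. For the converse, let $\Phi$ be the given isomorphism, and apply Theorem~\ref{main3} with $A'=\Phi(A)\in\AH(G')$. The normal subgroup $N$ has bounded orbits, so it moves all points of the Cayley graph by a uniformly bounded amount. By acylindricity, $N$ is finite. Since $G'/N\cong G/K(G)$ has no non-trivial finite normal subgroups, $N=K(G')$.

(b) By Theorem~\ref{main2}, $G'$ surjects onto $G/K(G)$, and this surjection kills $K(G')$. The same holds with $G$ and $G'$ exchanged. If one of the two quotients is Hopfian, the composition of the two surjections starting from it is injective, so both surjections are isomorphisms.
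\end{proof}

\section{Open problems}\label{sec:open}

If $G'/N$ is acylindrically hyperbolic, then the poset below one of its structures is the same whether it is computed in $G'$ or in $G'/N$. So the kernel in Theorem~\ref{main3} can be infinite, and the following question cannot be settled by looking only below a given structure.

\begin{prob}
Let $G$ and $G'$ be acylindrically hyperbolic groups with $\HH(G)\cong\HH(G')$. Is $G/K(G)$ always isomorphic to $G'/K(G')$?
\end{prob}

Our recognition of valley structures relies on quasi-parabolic structures, which are never acylindrical. For this reason, we do not answer the questions of \cite{ABO} about isomorphism types of $\AH(G)$ on its own.

\begin{prob}
Does the poset $\AH(G)$ alone determine $G/K(G)$ when $G$ is acylindrically hyperbolic?
\end{prob}

Finally, we extract a group isomorphism from an order isomorphism, but we do not show that the former induces the latter. If $K(G)=1$, then $Out(G)$ acts faithfully on $\AH(G)$ by \cite[Theorem 2.9]{ABO}.

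\begin{prob}
Let $G$ be a non-elementary hyperbolic group with $K(G)=1$. Is every automorphism of $\HH(G)$ induced by an automorphism of $G$?
\end{prob}

\end{document}
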